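# Proof of three melting scenarios in the clock model with vacancies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Numerical work on the $p$-state clock model with vacancies has recently revealed three melting scenarios. We prove that all three occur on the square lattice when $p$ is a sufficiently large multiple of 8. At high fugacity a continuous transition leads from the disordered phase into a quasi-long-range ordered phase, which orders on further cooling. At intermediate fugacity the upper transition is first-order, and the dense state is quasi-long-range ordered on the coexistence line itself. At low fugacity one first-order transition connects disorder to long-range order. For the simulated value $p=8$ we prove the last scenario, and we show that the susceptibility diverges at the boundary of the disordered phase for every non-negative chemical potential. All thresholds are explicit in terms of $p$ and the transition temperature of the XY model.

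## I. INTRODUCTION

A two-dimensional solid can melt in more than one way. It may pass through two Berezinskii-Kosterlitz-Thouless (BKT) transitions [1] that enclose a hexatic phase [2]. Simulations of discs show that the upper transition can instead be first-order [3], and other systems melt in a single discontinuous step.

Rogé, Holdsworth and Poncet [4] recently found all three behaviors in one lattice model, the clock model with annealed vacancies. Their evidence comes from Monte Carlo, tensor-network and mean-field calculations at $p=8$. They also located a tricritical point, a feature anticipated in models of helium films [5].

Parts of this picture are known rigorously. Fröhlich and Spencer [6] established the BKT phase of the undiluted XY model and of clock models with large $p$. The critical exponent $1/4$ has lately been announced for the undiluted XY model [7], and the BKT phase survives quenched dilution [8]. For annealed vacancies and XY spins, reflection positivity gives first-order transitions [9,10], and correlation inequalities give a BKT phase at low enough temperature [10,11]. For $p=2$ the change from continuous to first-order behavior has been proved [12].

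These results do not identify the phase reached at the first-order transition. Reference [10] describes it as the BKT phase. However, at small fugacity $\lambda$ the Wells inequality invoked there requires an inverse temperature of order $\lambda^{-2}$, whereas the transition occurs near $\frac12\ln(1/\lambda)$. We also know of no proof of a continuous transition in the diluted model with $p\ge8$.

In this article we settle both points and deduce the three scenarios. Section II introduces the model and our two main theorems. Section III derives the scenarios, and Sec. IV treats the coexistence line and the tricritical region. Section V discusses what remains open. The proofs are given in the appendices.

## II. CLOCK MODEL WITH VACANCIES

### A. The model

Each site of $\mathbb Z^2$ carries a spin $\mathbf S_i=(s_i,t_i)=\eta_i(\cos\theta_i,\sin\theta_i)$. Here $\eta_i\in\{0,1\}$ and $\theta_i$ is a multiple of $2\pi/p$, with $p=\infty$ denoting XY spins. As in Ref. [4], angles are averaged uniformly on vacant sites too. With unit coupling and no field, the Boltzmann weight is

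$$
\exp\Big(\beta\sum_{\langle ij\rangle}\mathbf S_i\cdot\mathbf S_j\Big)\prod_i\lambda^{\eta_i},\qquad \lambda=e^{\beta\mu}=e^{-\ell}. \tag{1}
$$

We cool the system at fixed $\lambda$, that is, along the rays $\mu=-\ell T$. These are the isobars of a film in contact with a vapor [4].

Superscripts $0$ and $+$ refer to the boundary conditions $\mathbf S=0$ and $\mathbf S=(1,0)$ outside a box $\Lambda$. In the limit $\Lambda\uparrow\mathbb Z^2$ we define

$$
G^{0,+}(x)=\langle\mathbf S_0\cdot\mathbf S_x\rangle^{0,+},\quad \rho^{0,+}=G^{0,+}(0),\quad m=\langle s_0\rangle^+,\quad \chi=\sum_xG^+(x).
$$

The subscript "cl" denotes the undiluted clock model with $+$ boundary condition. The three phases are:

- short-range order (SRO), where $G^+$ decays exponentially;
- quasi-long-range order (QLRO), where $m=0$ and $\chi=\infty$;
- long-range order (LRO), where $m>0$.

### B. Standard tools

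Ginibre's inequality [13] states that functions $\prod_{i\in A}\eta_i\cos(\sum_j n_j\theta_j)$, with integer $n_j$, have non-negative expectations and covariances for any non-negative couplings. Their expectations therefore increase with each coupling, with $\lambda$, from $0$ to $+$, and from $p=\infty$ to finite $p$. They increase with $\Lambda$ in the $0$ state and decrease in the $+$ state.

It follows that both limits exist and are translation invariant. Moreover $G^0$ is lower and $G^+$ upper semicontinuous in $(\beta,\lambda)$. For large $|x|$ one has $G^+(x)\le2\langle s_0s_x\rangle^+\le2(\langle s_0\rangle_\Lambda^+)^2$, so $m=0$ implies $G^+(x)\to0$.

We use the Gibbs variational principle [14]: the pressure is the maximum of entropy minus $\beta$ times energy, attained by the translation-invariant Gibbs states. We also use the Holley, Harris and FKG inequalities [15].

Two facts about the undiluted model are needed. First, there is a finite $\beta_{\rm KT}$ such that the XY correlation is at least $1/(8|x|)$ for $\beta\ge\beta_{\rm KT}$ [16]. Hence, for every $p$,

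$$
G_{\rm cl}(x;\beta)\ge \frac1{8|x|}\qquad(\beta\ge\beta_{\rm KT},\ x\neq0). \tag{2}
$$

Second, if $p$ is a multiple of 8,

$$
m_{\rm cl}>0\ \text{ if }\ \beta\sin^2(\pi/p)\ge\tfrac12,\qquad m_{\rm cl}=0\ \text{ if }\ p\ge16,\ \beta\le p/14. \tag{3}
$$

Appendix D proves Eq. (3), which gives explicit constants for the intermediate phase of Ref. [6].

### C. Low fugacity

**Theorem 1.** *Let $2\le p\le\infty$ and $\ell\ge42$. There is a $\beta_c$, with $\ell/2-1\le\beta_c\le0.6\,\ell$, such that:*

*(a) For $\beta<\beta_c$ the system has SRO and $m=0$, with $\chi$ bounded uniformly in $\beta$. At $\beta_c$, $\rho^0\le e^{-\beta_c}$ and $G^0$ decays exponentially.*

*(b) For $\beta\ge\beta_c$, $\rho^+\ge1-e^{-\beta}$ and*

$$
\tfrac12G_{\rm cl}(x;\beta/8)\le G^+(x)\le G_{\rm cl}(x;\beta),\qquad m_{\rm cl}(\beta/8)\le m\le m_{\rm cl}(\beta). \tag{4}
$$

The dense phase is thus bracketed by undiluted models at temperatures $T$ and $8T$, up to and including coexistence.

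The difficulty is that large voids cost only a surface free energy at coexistence, so vacancies cannot be treated as rare independent defects. We show that the *boundaries* of the voids can. The key estimate is a conditional Peierls bound that follows from the variational principle, without reflection positivity or a cluster expansion (Apps. A and B).

### D. High fugacity

**Theorem 2.** *Let $p$ be a multiple of 8 or $p=\infty$, and let $\mu\ge0$.*

*(a) For all $x$, $0\le G^+(x)-G^0(x)\le\sqrt2\,m$.*

*(b) At fixed $\lambda\ge 1$ there is a $\beta_2\in(0,\infty)$ such that, for $\beta<\beta_2$, the system has SRO, $m=0$ and*

$$
\chi\ge\frac1{2(\beta_2-\beta)}. \tag{5}
$$

*For $\beta\ge\beta_2$, $\chi=\infty$.*

By (a) and semicontinuity, the density and the energy are continuous wherever $m=0$. The proof (App. C) extends to diluted clock spins an inequality of Dunlop and of Kunz, Pfister and Vuillermot [17].

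## III. THREE MELTING SCENARIOS

In this section $p$ is a multiple of 8. We set

$$
\ell_0=\max(42,\,16\beta_{\rm KT}+2),\qquad \beta_1=\inf\{\beta:m>0\}.
$$

By Eqs. (3) and (4) and monotonicity in $\lambda$, $\beta_1$ is finite at every fugacity. Since $m\le m_{\rm cl}$, we have $\beta_1\ge p/14$ for $p\ge16$.

Scenarios A and B require $p\ge9\ell_0$. With the accepted numerical value $\beta_{\rm KT}\approx1.12$, this means $p\ge384$.

### A. High fugacity: a continuous transition followed by ordering

Let $p\ge9\ell_0$ and $\lambda\ge1$. At fugacity $e^{-\ell_0}$, Theorem 1 gives $8\beta_{\rm KT}\le\beta_c\le0.6\,\ell_0$. Equations (2) and (4) then give $\chi=\infty$ at that value of $\beta$, and the same holds at any higher fugacity. Therefore

$$
\beta_2\le0.6\,\ell_0\le p/15<\beta_1 .
$$

*The system has SRO for $\beta<\beta_2$, QLRO for $\beta_2\le\beta<\beta_1$, and LRO for $\beta>\beta_1$.* The upper transition is continuous: the susceptibility diverges, and neither the density nor the energy jumps.

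### B. Intermediate fugacity: a first-order transition followed by ordering

Let $\ell_0\le\ell\le p/9$. Theorem 1 gives

$$
8\beta_{\rm KT}\le\beta_c\le p/15<\beta_1 .
$$

*The system has SRO for $\beta<\beta_c$. At $\beta_c$ the density jumps by at least $1-2e^{-\beta_c}$. There is QLRO for $\beta_c\le\beta<\beta_1$ and LRO for $\beta>\beta_1$.*

Throughout the QLRO interval, $G^+(x)\to0$ while $G^+(x)\ge1/(16|x|)$. At $\beta_c$, a dilute state with exponential decay therefore coexists with a dense critical state.

For $p=\infty$, scenarios A and B hold with $\beta_1=\infty$ by the Mermin-Wagner theorem, and B extends to all $\ell\ge\ell_0$.

### C. Low fugacity: a single first-order transition

Let $p$ be any multiple of 8 and let $\ell\ge2+8/\sin^2(\pi/p)$. For $p=8$, $\ell\ge57$ suffices. Then $(\beta_c/8)\sin^2(\pi/p)\ge\frac12$, so Eqs. (3) and (4) give $m>0$ at $\beta_c$.

*The system has SRO for $\beta<\beta_c$ and LRO for $\beta\ge\beta_c$.* The density and the magnetization jump together.

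## IV. PHASE DIAGRAM AND TRICRITICAL REGION

### A. The coexistence line

Let $f_{\rm cl}$ be the pressure of the undiluted model with bond weight $e^{-\beta[1-\cos(\theta_i-\theta_j)]}$. Along the first-order line of Theorem 1, uniformly in $p$,

$$
\mu=-2-Tf_{\rm cl}(T)+O(e^{-1/T}), \tag{6}
$$

as shown in App. A 5. At finite $p$, $f_{\rm cl}\to-\ln p$ as $T\to0$. This proves the initial slope $\ln p$ obtained in Ref. [4] from the Clapeyron equation.

### B. Change in the order of the transition

Theorems 1 and 2 both apply at $p=8$. At the boundary of the SRO phase, $\chi$ diverges if $\lambda\ge1$. If $\lambda\le e^{-42}$, it stays bounded and the density jumps. The transition must therefore change character at some fugacity in $[e^{-42},1]$. The tricritical point of Ref. [4] lies at $\lambda\approx0.086$, inside this interval.

### C. Non-zero field

A field $h>0$ along $\theta=0$ multiplies $\lambda$ by $e^{\beta h}$ and adds site factors $e^{-\beta h\eta_i(1-\cos\theta_i)}$. These have non-negative Fourier coefficients, so Eqs. (A1)–(A4) are unchanged. Raising $\mu$ at fixed $T\le1/20$, the argument of App. A 3 gives a density jump of at least $1-2e^{-1/T}$. The first-order wings found in Ref. [4] thus extend to all fields.

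## V. DISCUSSION

We do not prove the existence of QLRO at $p=8$, so scenarios A and B are established only for large $p$. At $p=8$ we prove that $\chi$ diverges at $\beta_2$, but not that $m$ vanishes there.

We determine neither the order of the lower transition nor the essential singularity at the upper one. At finite $p$ we prove that $G^+$ tends to zero in the QLRO phase, but give no power-law upper bound.

The uniqueness and exponents of the tricritical point also remain open. We add one heuristic remark. A density field of dimension $\Delta$ normally gives a compressibility peak of order $L^{2-2\Delta}$. The exponent $1.76$ reported in Ref. [4] would then correspond to $\Delta=0.12$, close to the Ising value $1/8$. It seems worth testing whether the first-order line ends at a liquid-gas critical point very near the BKT line.

## VI. CONCLUSION

The clock model with vacancies provably realizes all three sequences of phases proposed for it, with the stated order of the upper transition. Two estimates produce this result: a comparison of the dense phase with the undiluted model, valid at coexistence, and a correlation inequality valid for $\mu\ge0$. Both also cover the diluted XY model used for helium films.

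## APPENDIX A: THE FIRST-ORDER TRANSITION

### 1. Partition functions

Up to a constant, Eq. (1) equals

$$
\exp\Big(-\frac\beta2\sum_{\langle ij\rangle}|\mathbf S_i-\mathbf S_j|^2\Big)\prod_i z^{\eta_i},\qquad z=\lambda e^{2\beta}.
$$

Let $f$ be the pressure. For a finite set $V$, let $Z_V^0$ and $Z_V^+$ be the partition functions with this weight, including the set $\partial V$ of bonds leaving $V$. Put $n=|\partial V|$. Let $N_V[F]$ be the unnormalized integral of $F$ when these bonds are omitted.

We first claim that

$$
Z_V^0\le e^{f|V|},\qquad Z_V^+\le e^{f|V|}. \tag{A1}
$$

The function $\ln Z^0_V-f|V|$ vanishes as $z\to0$. Its derivative in $\ln z$ is, almost everywhere, $\sum_{i\in V}(\langle\eta_i\rangle_V^0-\rho^0)\le0$. This gives the first bound.

For the second, take $p$ finite and insert $e^{-g\sum_i(1-s_i)}$. The $g$ derivative of $\ln Z_V^+-f|V|$ is, almost everywhere, $\sum_i(\langle s_i\rangle^+_V-m)\ge0$. As $g\to\infty$, both terms tend to $|V|\ln(z/p)$, so the difference is non-positive at $g=0$. The case $p=\infty$ follows as a limit, since finite-volume pressures converge uniformly in $p$.

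Next let $\rho$ be the density of any translation-invariant Gibbs state. Writing $i$ for the inner end of a bond of $\partial V$, we have

$$
\begin{aligned}
Z_V^0=N_V\big[e^{-\frac\beta2\sum_{\partial V}\eta_i}\big]&\ge e^{f|V|-\beta\rho n/2},\\
N_V\big[e^{-\frac\beta2\sum_{\partial V}(1-\eta_i)}\big]&\ge e^{f|V|-\beta(1-\rho)n/2}.
\end{aligned}\tag{A2}
$$

To see this, use the marginal of the state on $V$ as a trial measure. By the chain rule in lexicographic order, its entropy is at least $|V|$ times the entropy density. Bond energies are non-negative, and $V$ contains at most $|V|$ bonds of each direction. The bulk terms thus contribute at least $f|V|$, and the boundary terms have the displayed means.

### 2. Conditional Peierls bounds

Let $q$ be the angular average of $e^{-\beta(1-\cos\theta)}$. For $\beta\ge1$ and all $p$,

$$
q\ge e^{-\beta}I_0(\beta)\ge\int_{-\pi}^{\pi}e^{-\beta\theta^2/2}\frac{d\theta}{2\pi}\ge\frac1{3\sqrt\beta}.
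$$

At fixed $\eta$, every bond factor has non-negative Fourier coefficients. Replacing a factor by its constant term can therefore only lower the angular integral. For a bond whose outer end is occupied, this term is at least $qe^{-\beta(1-\eta_i)/2}$.

Take $V\subset\Lambda$ and condition on $\eta$ outside $V$, with all outer ends of $\partial V$ occupied. Let $W$ be the angular integral over bonds not touching $V$. By the replacement just described and Eq. (A2), the total weight is at least $Wq^ne^{f|V|-\beta(1-\rho)n/2}$. Configurations with all inner ends vacant have weight at most $We^{-\beta n/2}Z_V^0$. Equation (A1) gives

$$
P(\text{inner ends vacant}\mid\eta_{V^c})\le\big(e^{-\beta\rho/2}/q\big)^n. \tag{A3}
$$

If instead all outer ends are vacant, the probability that all inner ends are occupied is $e^{-\beta n/2}N_V[\mathbf 1_{\rm occ}]/Z^0_V$. The same replacement gives $q^nN_V[\mathbf 1_{\rm occ}]\le Z_V^+$. Hence

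$$
P(\text{inner ends occupied}\mid\eta_{V^c})\le\big(e^{-\beta(1-\rho)/2}/q\big)^n. \tag{A4}
$$

### 3. The density jump

Restricting to empty or full configurations, and using the variational principle for the upper bound, we obtain

$$
\max(0,\ \ln z+2\ln q)\le f\le\ln2+\rho\ln z. \tag{A5}
$$

Define $\beta_c=\inf\{\beta:\rho^+\ge\frac12\}$, which is finite by Eq. (A5). Semicontinuity gives $\rho^+(\beta_c)\ge\frac12$, so Eq. (A5) forces $z\ge\frac14$ there. Thus $\beta_c\ge\ell/2-1\ge20$. Semicontinuity also gives $\rho^0(\beta_c)\le\frac12$.

The *hull* of a nearest-neighbor cluster of vacancies is the cluster with its holes filled. The bonds leaving the hull are those crossed by a self-avoiding dual polygon, which we call its *contour*. Their inner ends are vacant and their outer ends occupied. At most $k3^{2k-1}$ polygons of length $2k$ surround the origin, so we set

$$
\Pi(\epsilon)=\sum_{k\ge2}k\,3^{2k-1}\epsilon^{2k}.
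$$

For $\beta\ge\beta_c$, Eq. (A3) with $\rho=\rho^+\ge\frac12$ gives

$$
1-\rho^+\le\Pi(3\sqrt\beta\,e^{-\beta/4})<0.005 .
$$

We now reinsert $\rho^+\ge0.995$. Since $\beta\ge20$, the right side of Eq. (A3) is at most $\epsilon^n$ with

$$
\epsilon=e^{-\beta/3}. \tag{A6}
$$

Consequently $1-\rho^+\le\Pi(\epsilon)\le e^{-\beta}$.

Apply the same steps to occupied clusters at $\beta_c$, using Eq. (A4) with $\rho=\rho^0$. They give $\rho^0\le e^{-\beta_c}$. They also show that, in the $0$ state, the occupied cluster of the origin reaches distance $r$ with exponentially small probability. Spins in different clusters are uncorrelated, so $G^0$ decays exponentially.

Finally, Eq. (A5) with $\rho=\rho^0$ gives $2\beta_c-\ell=\ln z\le1.001\ln(18\beta_c)\le0.3\beta_c$. Hence $\beta_c\le0.6\,\ell$.

### 4. Short-range order for $\beta<\beta_c$

Let $Z(\eta)$ be the angular integral of the exponential in Eq. (1), extended to real $\eta_i\in[0,1]$. By Ginibre's inequality,

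$$
\partial_{\eta_i}\ln Z=\beta\sum_{j\sim i}\eta_j\langle\cos(\theta_i-\theta_j)\rangle_\eta
$$

increases with $\eta$, with $\beta$, and from $0$ to $+$. By Holley's criterion the law of $\eta$ increases stochastically with $\beta$ and from $0$ to $+$.

Given $\beta<\beta_c$, choose $\beta'\in(\beta,\beta_c)$ where the convex function $f$ is differentiable. The two states then have equal nearest-neighbor correlations. Couple them in $\Lambda$ so that $\eta^+\ge\eta^0$. Ginibre's inequality gives

$$
\langle\mathbf S_i\cdot\mathbf S_j\rangle^+_{\eta^+}-\langle\mathbf S_i\cdot\mathbf S_j\rangle^0_{\eta^0}\ge c\,(\eta_i^+\eta_j^+-\eta_i^0\eta_j^0),
$$

where $c>0$ is the correlation of an isolated bond. Letting $\Lambda\uparrow\mathbb Z^2$, the occupied bonds have the same law in both states at $\beta'$.

The event $E_r$ that the occupied cluster of the origin reaches distance $r$ therefore satisfies

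$$
P^+_\beta(E_r)\le P^+_{\beta'}(E_r)=P^0_{\beta'}(E_r)\le P^0_{\beta_c}(E_r).
$$

The last term is exponentially small in $r$. It bounds both $m$ and $G^+(x)$ for $|x|\ge r$, which proves Theorem 1(a).

### 5. Derivation of Eq. (6)

At $\beta_c$ we have $|\ln z|\le0.3\beta$. Let $H$ be the binary entropy. The dilute state gives $0\le f\le H(\rho^0)+\rho^0\ln z=O(\beta e^{-\beta})$.

Full configurations give $f\ge\ln z+f_{\rm cl}$. In the dense state, we bound the entropy by the sum of the entropies of $\eta$ and $\theta$, and use

$$
\tfrac12|\mathbf S_i-\mathbf S_j|^2\ge1-\cos(\theta_i-\theta_j)-2(1-\eta_i\eta_j).
$$

This gives $f\le H(\rho^+)+\rho^+\ln z+f_{\rm cl}+8\beta(1-\rho^+)$. Thus $\ln z+f_{\rm cl}=O(\beta e^{-\beta})$, which is Eq. (6).

## APPENDIX B: CORRELATIONS IN THE DENSE PHASE

The upper bounds in Eq. (4) follow by letting $\lambda\to\infty$. For the lower bounds we work in $\Lambda$ with $+$ boundary condition, $\beta\ge\beta_c$, and $\epsilon$ as in Eq. (A6).

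### 1. From contours to independent polygons

List the polygons $\gamma$ in $\Lambda$ by decreasing enclosed area. Let $X_\gamma$ indicate that $\gamma$ is the contour of a vacancy cluster.

Suppose that all sites adjacent to the interior $V$ of $\gamma$ from outside are occupied. Changing $\eta$ in $V$ then affects only clusters whose hulls lie in $V$. It leaves every earlier indicator unchanged. Equation (A3) therefore gives

$$
P(X_\gamma=1\mid\text{earlier indicators})\le\epsilon^{|\gamma|}.
$$

Hence we can couple $X_\gamma\le Y_\gamma$, where the $Y_\gamma$ are independent with $P(Y_\gamma=1)=\epsilon^{|\gamma|}$.

### 2. From polygons to independent bonds

We use a sprinkling argument in the manner of Ref. [18]. Call a bond *cut* if a polygon with $Y_\gamma=1$ crosses it, or if it is selected independently with probability $\delta=4\epsilon$.

Fix a bond $e$ and a pattern $\mathcal C$ of cuts on all other bonds. Let $\gamma$ cross $e$, with all its other bonds cut in $\mathcal C$. Let $E$ be the event that the cuts agree with $\mathcal C$ away from $\gamma$. This event is independent of $Y_\gamma$ and of the selections on $\gamma$. Thus

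$$
P(Y_\gamma=1,\mathcal C)\le\epsilon^{|\gamma|}P(E),\qquad P(\mathcal C)\ge\delta^{|\gamma|-1}P(E).
$$

At most $3^{2k-1}$ polygons of length $2k$ cross $e$, so

$$
P(e\text{ cut}\mid\mathcal C)\le\delta\Big(1+\sum_{k\ge2}3^{2k-1}4^{-2k}\Big)\le5\epsilon .
$$

We can therefore couple $\eta$ to independent bond variables $\xi_e\in\{0,1\}$, with $P(\xi_e=0)=5\epsilon$, so that $\xi_e=0$ on every contour.

A site joined to the exterior of $\Lambda$ by bonds with $\xi_e=1$ lies outside all hulls and is occupied. Let $\langle\cdot\rangle_{\xi,\beta}$ denote the model without vacancies and with couplings $\beta\xi_e$. Ginibre's inequality gives

$$
\langle\mathbf S_0\cdot\mathbf S_x\rangle_\eta\ge\mathbf 1_{\{0,\,x\text{ joined to the exterior}\}}\langle\cos(\theta_0-\theta_x)\rangle_{\xi,\beta}.
$$

Both factors increase with $\xi$, and the indicator has mean at least $1-2\Pi(5\epsilon)>\frac12$. By Harris' inequality,

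$$
G^+_\Lambda(x)\ge\tfrac12\,\mathbb E\langle\cos(\theta_0-\theta_x)\rangle_{\xi,\beta},\qquad \langle s_0\rangle^+_\Lambda\ge\mathbb E\langle\cos\theta_0\rangle_{\xi,\beta}. \tag{B1}
$$

The second bound needs no indicator, because its integrand vanishes unless the origin is joined to the exterior.

### 3. Removing the dilution

This step is a bond version of the Wells comparison of Dario and Garban [8]. Lower the coupling in Eq. (B1) to $K=\beta/4$. Consider the annealed law in which $\xi$ is weighted by its partition function at coupling $K$.

Under this law, a bond is absent with conditional probability at least $1/(1+e^K)$. This exceeds $5e^{-\beta/3}$ for $\beta\ge20$. Our independent bonds therefore dominate the annealed ones, and passing to the annealed law lowers Eq. (B1) further.

Write $c_e=\cos(\theta_i-\theta_j)$. Summing over $\xi$ gives the angular weight

$$
\prod_e(1+e^{Kc_e})=\prod_e2e^{Kc_e/2}\cosh(Kc_e/2).
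$$

The product of hyperbolic cosines is a non-negative combination of the functions in Ginibre's inequality. Dropping it can only lower the correlations. What remains is the undiluted model at coupling $K/2=\beta/8$. Letting $\Lambda\uparrow\mathbb Z^2$ proves Eq. (4).

## APPENDIX C: NON-NEGATIVE CHEMICAL POTENTIAL

### 1. A single-site inequality

Following Ref. [17], take two copies of a spin and set

$$
U_1=s+s',\quad U_2=s-s',\quad U_3=t+t',\quad U_4=t'-t .
$$

We show that, for $\lambda\ge1$, every monomial $\prod_aU_a^{k_a}$ has non-negative single-site mean. Reflecting both $s$ components, reflecting both $t$ components, or exchanging the copies shows that the mean vanishes unless all $k_a$ have the same parity. The even case is immediate.

Let all $k_a$ be odd, with sum $2n\ge4$, and put $w=\cos^2\theta$. The unnormalized mean is $\lambda^2L-\lambda R$. Here $L$ is the mean with both copies occupied, and

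$$
R=2\,\mathbb E[w^j(1-w)^{n-j}],\qquad j=(k_1+k_2)/2\in[1,n-1].
$$

It suffices to prove $L\ge R$. With $y=w(1-w)$, the symmetry $w\leftrightarrow1-w$ gives

$$
R\le R_n:=\mathbb E\big[y\,(w^{n-2}+(1-w)^{n-2})\big].
$$

To bound $L$, let $\phi=(\theta+\theta')/2$ and $\psi=(\theta-\theta')/2$. The monomial equals

$$
2^{2n}\cos^{k_1+k_4}\!\phi\ \sin^{k_2+k_3}\!\phi\ \cos^{k_1+k_3}\!\psi\ \sin^{k_2+k_4}\!\psi ,
$$

with all exponents even. The average is invariant under $\phi\to\pi/2-\phi$ and under $\psi\to\pi/2-\psi$. Symmetrizing and applying the arithmetic-geometric mean inequality gives

$$
L\ge L_n:=\mathbb E|\sin2\phi\,\sin2\psi|^n=\mathbb E|w-w'|^n .
$$

The angles $\theta\pm\theta'$ are independent and identically distributed given their common parity in $\mathbb Z_p$ (and simply independent for $p=\infty$). Hence $L_n\ge b_n^2$, where $b_n=\mathbb E|\cos\theta|^n$. Fourier expansion gives $b_{2k}\ge\binom{2k}k4^{-k}$, $\mathbb Ey=\frac18$ and $L_2=\frac14$. There are four cases.

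- For $n=2$, $R_2=\frac14=L_2$.
- For $n=3$, $R_3=\frac18=L_2^{3/2}\le L_3$.
- For $4\le n\le6$, $R_n\le\mathbb E[y(1-2y)]\le\frac3{32}<(\frac5{16})^2\le b_6^2\le L_n$.
- For $n\ge7$, $R_n\le2b_n\max_w w^{n/2-1}(1-w)\le16b_n/(9n)$. The sequence $(2k-1)\binom{2k}k4^{-k}$ increases, so taking $k=\lceil n/2\rceil$ gives $nb_n\ge\frac{245}{128}>\frac{16}9$. Thus $R_n\le b_n^2\le L_n$.

This proves the claim. Equality at $n=2$ shows that it fails for $\lambda<1$.

### 2. Consequences for the lattice

Give the two copies in $\Lambda$ fields $(h_i,g_i)$ and $(h_i',g_i')$, coupled to $(s_i,t_i)$, with $h_i\ge h_i'\ge0$ and $g_i'\ge g_i\ge0$. The doubled Boltzmann exponent is a polynomial in the $U_a$ with non-negative coefficients. Every such polynomial therefore has non-negative expectation.

Applying this to $s_0-s_0'$, to $t_i't_j'-t_it_j$, and to $(s_is_j-s_i's_j')(t_k't_l'-t_kt_l)$ gives

$$
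\langle s_0\rangle_{h,g}\le\langle s_0\rangle_{h,0},\quad \langle t_it_j\rangle^+\le\langle t_it_j\rangle^0,\quad \langle s_is_jt_kt_l\rangle^0\le\langle s_is_j\rangle^0\langle t_kt_l\rangle^0 . \tag{C1}
$$

Here we used that the $+$ boundary condition is a field $h_i\le2\beta$ on the outermost layer of $\Lambda$.

*Part (a).* The argument is in the spirit of Ref. [19]. Put $u=(s-t)/\sqrt2$ and $v=(s+t)/\sqrt2$. Given $|u|$ and $v$, the signs of $u$ form an Ising ferromagnet with plus boundary condition. The conditional mean of $u_i$ is thus non-negative, and $|\langle u_iv_j\rangle^+|\le\langle u_i\rangle^+=m/\sqrt2$.

Since $s_0s_x-t_0t_x=u_0v_x+v_0u_x$, Eq. (C1) gives

$$
G^+(x)\le2\langle t_0t_x\rangle^++\sqrt2\,m\le G^0(x)+\sqrt2\,m .
$$

*A criterion for $m=0$.* Let $M(r)$ be $\langle s_0\rangle$ in the boundary field $(rh,0)$. Rotation by $\pi/4$ is a symmetry, so the field $(rh,rh)/\sqrt2$ gives $\langle s_0\rangle=M(r)/\sqrt2$. Equation (C1) then yields $M(r)\le\sqrt2\,M(r/\sqrt2)$. By iteration,

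$$
m\le M(1)\le M'(0)\le\beta\sum_{i\in\text{outer layer}}G^0(i).
$$

Thus, if $G^0$ is summable, $m=0$ and $G^+=G^0$.

*Part (b).* We follow the classical route through a four-point inequality [20]. For $p\ge8$, the four-spin tensor in the $0$ state is $O(2)$ invariant. It is therefore a combination of the three Kronecker pairings, with coefficients of the form $\langle sstt\rangle$. Bounding these by Eq. (C1) gives, with $G_{ij}=\langle\mathbf S_i\cdot\mathbf S_j\rangle^0_\Lambda$,

$$
\langle\mathbf S_i\cdot\mathbf S_j\,;\,\mathbf S_k\cdot\mathbf S_l\rangle\le\tfrac12(G_{ik}G_{jl}+G_{il}G_{jk}).
$$

For $a>0$, the quantity $\chi_a=\max_i\sum_jG_{ij}e^{a|i-j|}$ then obeys $d\chi_a/d\beta\le2e^a\chi_a^2$ almost everywhere. Integrating and letting $\Lambda\uparrow\mathbb Z^2$,

$$
\frac1{\chi_a(\beta)}-\frac1{\chi_a(\beta')}\le2e^a(\beta'-\beta),\qquad\beta<\beta' . \tag{C2}
$$

Let $\beta_2$ be the supremum of the $\beta$ for which $G^0$ decays exponentially. It is positive by Eq. (C2), since $\chi_a(0)\le1$. It is finite because Theorem 1, Eq. (2) and monotonicity in $\lambda$ give $\chi=\infty$ at large $\beta$, so that $G^0$ cannot be summable there.

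For $\beta<\beta_2$ the criterion above gives $m=0$ and SRO. For $\beta'>\beta_2$ we have $\chi_a(\beta')=\infty$ for every $a>0$. Letting $\beta'\downarrow\beta_2$ and $a\downarrow0$ in Eq. (C2) proves Eq. (5). Monotonicity gives $\chi=\infty$ for $\beta\ge\beta_2$.

## APPENDIX D: THE UNDILUTED CLOCK MODEL

Let $\alpha=\pi/p$, $u=\sin(\theta+\alpha)$ and $v=\cos(\theta+\alpha)$, so that $|u|\ge\sin\alpha$ and $\langle u_0\rangle^+=m_{\rm cl}\sin\alpha$. Given $|u|$, the signs of $u$ and of $v$ form independent Ising ferromagnets with plus boundary conditions. Their couplings are $\beta|u_iu_j|$ and $\beta|v_iv_j|$.

By Griffiths' inequality, $m_{\rm cl}$ is at least the Ising magnetization at coupling $\beta\sin^2\alpha$. The Ising critical coupling is below $\frac12$, which proves the first part of Eq. (3).

For the second part we use a non-coexistence argument of the type developed in Ref. [21]. Open each bond with $u_iu_j>0$ with probability $1-e^{-2\beta u_iu_j}$. These are the random-cluster bonds of the signs of $u$. They have three properties.

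1. They are positively associated, as in Ref. [22]. Indeed, Griffiths' inequality makes the logarithms of both Ising partition functions supermodular in $|u|$. The conditional random-cluster law is positively associated and increases with $|u|$.
2. They have finite energy, because $|u|\ge\sin\alpha$.
3. Their infinite-volume law is ergodic and invariant under the lattice symmetries, because the $+$ state is extremal [23].

Suppose $m_{\rm cl}>0$. There is then an infinite open cluster with $u>0$, and it is unique by the Burton-Keane theorem [15]. By the square-root trick [15], this cluster crosses a square from left to right, entering and leaving through open bonds, with probability tending to one as the square grows.

Color each site with $\sin\theta\ne0$ by the sign of $\sin\theta$. At every other site, mark each of the four incident bonds independently with probability $\frac38$. At least two marks occur with probability $\frac{1971}{4096}<\frac12$. We can therefore give these sites independent fair colors, chosen so that two marks imply the color $+$.

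Now let $p\ge16$ and $\beta\le p/14$. A bond with exactly one end at $\theta=0$ is open with probability at most $1-e^{-\pi/7}<\frac38$. With both ends at $\theta=0$, the probability is at most $2\beta\alpha^2<(\frac38)^2$. We can thus couple the variables so that every open bond is marked at each end where $\theta=0$.

A site with $u>0$ has either $\sin\theta>0$ or $\theta=0$. Every site of a self-avoiding crossing path has two open bonds, so the whole path is colored $+$.

The coloring is invariant under exchange of the colors and under lattice rotations. A horizontal $+$ crossing and a vertical $-$ crossing are therefore equally likely, and they exclude each other. Each has probability at most $\frac12$. This contradiction proves $m_{\rm cl}=0$.
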